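\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\DG}[1]{\mathbb D_{#1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\tSigma}{\tilde\Sigma}
\newcommand{\inner}{\Sigma_B^{\mathrm{in}}}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
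\DeclareMathOperator{\Sym}{Sym}
\newcommand{\StSym}{\Sym_{\mathrm{st}}}

\title[Stable symmetries of plane sextics]
{Stable symmetries of plane sextics\\ via the Lefschetz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Degtyarev's classification of the stable
symmetries of irreducible plane sextics with simple singularities. A
nontrivial stable symmetry moves exactly $16$ or $18$ exceptional curves
of the covering $K3$-surface, and the list is read off from the Dynkin
diagrams of rank $8$ or $6$ with odd determinant. We also restore one set
of singularities missing from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Some plane sextics have projective symmetries that no equisingular
deformation can destroy. Examples were found in \cite{D10,D8a2,DO}, and
A.~Degtyarev~\cite{Stable} then determined all such symmetries for
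irreducible curves with simple singularities. His proof, the only one
known to us, goes through the curves family by family. It starts from the
lists of sextics in \cite{Oka,OP} and, in four of the eight cases, takes
the symmetries from the three papers above. The upper bounds on the groups
need several different tools: representations over $\F_3$, $\F_5$,
and~$\F_7$, the resolution of the quotient of a $K3$-surface by~$\Z_3$,
the equation and automorphisms of a four-cuspidal trigonal curve, and the
cubic dual to a nine-cuspidal sextic.

Here we classify the symmetries first and obtain the curves as a
consequence. By the Lefschetz formula, the exceptional curves moved by a
nontrivial stable symmetry form two copies of a Dynkin diagram~$R$ of
rank~$8$ or three copies of a diagram~$R$ of rank~$6$. Irreducibility
forces $\det R$ to be odd, and in the first case it must also be a square.
This leaves nine diagrams. One is discarded at once, and the other eight
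give the answer. The same determinant count, read backwards, constructs
the symmetries. No list of sextics, quotient surface, or previously known
symmetry is needed.

\subsection{Stable symmetries}
Throughout the paper, a \emph{sextic} is an irreducible complex curve
$B\subset\PP^2$ of degree six with simple singularities only. Its set of
singularities is denoted by~$\Sigma_B$, and its \emph{stratum} is the
space of all curves of degree six with the same set of singularities.

\begin{definition}[see \cite{Stable}]
A projective transformation~$c$ preserving~$B$ is a \emph{stable symmetry}
if it extends to a continuous family of projective transformations~$c_u$
preserving the curves~$B_u$ in some neighborhood of~$B$ in its stratum.
These transformations form a group $\StSym B$.
\end{definition}

\subsection{Principal results}
We keep the terminology of~\cite{Stable}. A sextic~$B$ is a
\emph{$\DG{2p}$-sextic} if the dihedral group of order~$2p$ is a quotient
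of $\pi_1(\PP^2\smallsetminus B)$. A \emph{torus structure} is an equation
of~$B$ of the form $f_2^3+f_3^2=0$, $\deg f_i=i$. Its \emph{inner} points
are given by $f_2=f_3=0$, and $\inner$ is the set of singularities at these
points. The \emph{weight} is defined by $w(\bA_{3i-1})=i$, $w(\bE_6)=2$,
and $w=0$ for the other types; it extends additively to sets of singular
points and to~$B$.

\begin{theorem}[Degtyarev~\cite{Stable}]\label{th.list}
A sextic~$B$ has a nontrivial stable symmetry if and only if it belongs to
one of the following classes.
\begin{enumerate}
\item\label{w9} $w(B)=9$. Then $\StSym B=(\Z_3\times\Z_3)\rtimes\Z_2$,
with $\Z_2$ acting by~$-1$.
\item\label{3E} $B$ is a $\DG6$-sextic with $\inner=3\bE_6$. Then
$\StSym B=\mathbb S_3$.
\item\label{14} $B$ is a $\DG{14}$-sextic. Then $\StSym B=\Z_3$.
\item\label{E} $B$ is a $\DG6$-sextic with $\inner=2\bE_6\oplus\bA_5$ or
$2\bE_6\oplus2\bA_2$.
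\item\label{A} $B$ is a $\DG6$-sextic with $\inner=\bA_{17}$ or $2\bA_8$.
\item\label{w8} $w(B)=8$.
\item\label{10} $B$ is a $\DG{10}$-sextic.
\item\label{E8} $B$ has two points of type~$\bE_8$, that is,
$\Sigma_B=2\bE_8\oplus\Sigma'$ with $\Sigma'=0$, $\bA_1$, $2\bA_1$,
$\bA_2$, $\bA_2\oplus\bA_1$, or~$\bA_3$.
\end{enumerate}
In classes \eqref{E}--\eqref{E8}, the group $\StSym B$ is~$\Z_2$.
\end{theorem}

The proof is completed in Section~\ref{s.proof}.

\begin{remark}
In the arXiv text of~\cite{Stable}, item~\eqref{E8} is said to cover all
sextics with two $\bE_8$ points, but $\Sigma'=\bA_2\oplus\bA_1$ is not
listed. This set of singularities does occur, see the tables in~\cite{AD}
or Example~\ref{example}, so it has to be included. The statement is
otherwise unchanged.
\end{remark}

\subsection{Contents of the paper}
In \S\ref{S.reduction}, we state the results used without proof
(Section~\ref{s.K3}) and pass from symmetries of~$B$ to symmetries of its
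Dynkin diagram. This passage, Proposition~\ref{lift} and
criterion~\eqref{eq.criterion}, is due to Degtyarev~\cite{Stable} and
rests on Nikulin's work~\cite{Nforms}; we reprove it along the same lines.
Lemma~\ref{count} turns the criterion into a count. It generalizes the
eigenspace computations made for individual families in
\cite{D10,D8a2,DO,Stable}.

In \S\ref{S.proof}, we prove Theorem~\ref{th.list}.
Section~\ref{s.kernel} rederives a few facts from~\cite{Oka} by the method
of that paper, in the language of codes (cf.\ Barth~\cite{Barth}). The new
step is Section~\ref{s.moved}. The Lefschetz formula has been a standard
tool for symplectic automorphisms since \cite{Nauto,Mukai}, and
\cite{Stable} uses the six fixed points of an automorphism of order~$3$.
Our contribution is to count the moved vertices and combine this number
with Lemma~\ref{count}. Section~\ref{s.existence} constructs the
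symmetries, which are the same as in the papers cited, and
Section~\ref{s.proof} computes the groups.

\section{The combinatorial reduction}\label{S.reduction}

The goal of this section is to realize $\StSym B$ as a group of symmetries
of a Dynkin diagram and to give a numerical test for membership.

\subsection{The covering $K3$-surface}\label{s.K3}
Let $X$ be the minimal resolution of the double plane branched along~$B$.
It is a $K3$-surface, so $L=H_2(X;\Z)=H^2(X;\Z)$ is an even unimodular
lattice of signature $(3,19)$. Let $h\in L$, $h^2=2$, be the pull-back of
the class of a line, and let $\Gamma\subset L$ be the set of classes of
exceptional curves. We view $\Gamma$ as a Dynkin diagram and identify its
components with the singular points of~$B$. It is a basis of a negative
definite root lattice~$\Sigma$, so $\mu=|\Gamma|\le19$. Put
\[
T=(\Sigma\oplus\Z h)^\perp,\quad
\tSigma=L\cap(\Sigma\otimes\Q),\quad
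\cD=\discr\Sigma=\Sigma^*/\Sigma,\quad
\cK=\tSigma/\Sigma\subset\cD.
\]
The lattice~$T$ has signature $(2,19-\mu)$, and the deck
translation~$\tau$ acts on it by~$-1$.

We use the basic properties of discriminant groups, see~\cite{Nforms}. The
group~$\cD$ carries a nondegenerate $\Q/\Z$-valued form, so
$|\cC^\perp|=|\cD|/|\cC|$ for each subgroup~$\cC$. One has
$\cK\subset\cK^\perp=\tSigma^*/\Sigma$. If $S\subset L$ is primitive and
nondegenerate, then $L$ projects orthogonally onto~$S^*$, and the groups
$\discr S$ and $\discr S^\perp$ are isomorphic.

For a Dynkin diagram~$R$, we write $\det R=|\discr R|$. This number is
$k+1$, $4$, $3$, $2$, $1$ for $\bA_k$, $\bD_k$, $\bE_6$, $\bE_7$, $\bE_8$,
respectively. The \emph{support} of a subset of $\cD=\bigoplus_P\discr P$
is the set of singular points~$P$ at which its projection is nonzero.

\begin{theorem}[see \cite{JAG,Oka}]\label{dictionary}
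For any sextic~$B$, the following holds.
\begin{enumerate}
\item\label{roots} All vectors of square~$-2$ in~$\tSigma$ lie in~$\Sigma$.
\item\label{odd} The sublattice $\tSigma\oplus\Z h\subset L$ is primitive,
and $|\cK|$ is odd.
\item\label{dihedral} For an odd prime~$p$, the curve $B$ is a
$\DG{2p}$-sextic if and only if $p$ divides~$|\cK|$.
\item\label{torus} $B$ has a torus structure if and only if it is a
$\DG6$-sextic. The inner points of any torus structure form the support of
an element of order~$3$ of~$\cK$. \qed
\end{enumerate}
\end{theorem}

Statement~\eqref{odd} expresses the irreducibility of~$B$. Statements
\eqref{dihedral} and~\eqref{torus} serve only to translate the wording of
Theorem~\ref{th.list} into properties of~$\cK$.

\begin{theorem}\label{K3}
$K3$-surfaces have the following properties.
\begin{enumerate}
\item\label{Torelli} \textup{(Torelli theorem, see \cite{Huy}.)} An
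isometry of~$L$ preserving the period $H^{2,0}(X)$ and an ample class is
induced by a unique automorphism of~$X$. The same holds in families,
since marked $K3$-surfaces have a fine moduli space.
\item\label{periods} \textup{(See \cite{JAG}.)} Over a small
neighborhood~$U$ of~$B$ in its stratum, the surfaces~$X_u$ form a smooth
family in which $h$ and~$\Gamma$ are constant. Their periods cover a
nonempty open subset of the quadric
$Q=\{\omega^2=0\}\subset\PP(T\otimes\C)$.
\item\label{fixed} \textup{(See \cite{Nauto,Mukai}.)} A symplectic
automorphism \textup(one acting trivially on $H^{2,0}$\textup) of finite
order $n>1$ has exactly $\frac{24}n\prod_{q\mid n}(1+\frac1q)^{-1}$ fixed
points, the product running over primes. \qed
\end{enumerate}
\end{theorem}

\subsection{The symplectic lift}
Let $G$ be the group of isometries of~$L$ that preserve~$\Gamma$ as a set
and fix $h$ and all vectors of~$T$. As $\Gamma$, $h$, and~$T$ span
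$L\otimes\Q$, we can regard $G$ as a subgroup of the finite group
$\Sym\Gamma$ of symmetries of the diagram.

\begin{proposition}\label{lift}
The group~$G$ acts on~$X$ by symplectic automorphisms, and this action
descends to an isomorphism $G\cong\StSym B$.
\end{proposition}

\begin{proof}
Define $\rho\in\Sigma\otimes\Q$ by $\rho\cdot e=1$ for all $e\in\Gamma$.
On each surface~$X_u$, the group~$G$ fixes the holomorphic $2$-forms and
the ample class $Nh+\rho$, $N\gg0$. By Theorem~\ref{K3}\eqref{Torelli}, it
acts symplectically on the family~$X_u$. Since $h$ is fixed, the action
descends to the pairs $(\PP^2,B_u)$. The resulting homomorphism
$G\to\StSym B$ is injective because $\tau\notin G$.

Conversely, let $g$ be the isometry of~$L$ induced by a lift of a stable
symmetry. It preserves $h$ and~$\Gamma$. It suffices to show that
$g|_T=\pm1$, as then $g$ or $\tau g$ is in~$G$.

Let $\rk T\ge3$. The symmetries~$c_u$ lift to a continuous family of
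automorphisms of the double planes, all acting on~$T$ by~$g|_T$. Hence all
nearby periods are eigenlines of~$g|_T$. The quadric~$Q$ is irreducible
and lies in no hyperplane, so its nonempty open subsets are not covered by
finitely many proper subspaces. Thus $g|_T$ is a scalar, necessarily~$\pm1$.

Let $\rk T=2$. Since $g|_T$ preserves the period, it is a rotation of a
Euclidean plane; let $d\in\Z$, $|d|\le2$, be its trace. By
Theorem~\ref{dictionary}\eqref{odd}, there is $v\in L$ orthogonal
to~$\Sigma$ with $v\cdot h=1$. Then $t=2v-h\in T$, $t^2=4v^2-2$, and
\[
(v-gv)^2=\tfrac14(t-gt)^2=\tfrac14t^2(2-d)=\tfrac12(2v^2-1)(2-d).
\]
This number is even, so $4$ divides $2-d$. Hence $d=\pm2$ and $g|_T=\pm1$.
\end{proof}

\subsection{Reduction to Dynkin diagrams}
Extend $s\in\Sym\Gamma$ to $L\otimes\Q$ by the identity on~$\Sigma^\perp$.
Then $s\in G$ if and only if $(1-s)L\subset L$. As $L$ projects
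onto~$\tSigma^*$, this means that $(1-s)\tSigma^*\subset\tSigma$. In other
words,
\begin{equation}\label{eq.criterion}
s\in G\iff(1-s)\cK^\perp\subset\cK.
\end{equation}
Put $\cN_s=(1-s)\cD$ and $\cK_s=\cK\cap\cN_s$. Note that an
involution~$s$ acts on~$\cN_s$ by~$-1$.

\begin{lemma}\label{count}
Let $s\in\Sym\Gamma$.
\begin{enumerate}
\item\label{divides} If $s\in G$, then $|\cN_s|$ divides $|\cK|^2$; in
particular, it is odd.
\item\label{square} If $s\in G$ is an involution, then
$|\cN_s|=|\cK_s|^2$.
\item\label{converse} If $|\cN_s|=|\cC|^2$ for a subgroup $\cC\subset\cK$
with $(1-s)\cC=\cC$, then $s\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{divides} By~\eqref{eq.criterion}, the map $1-s$ takes the group
$\cD/\cK^\perp$, of order~$|\cK|$, onto $\cN_s/\cK_s$.

\eqref{square} On~$\cN_s$, the map $1-s$ is the multiplication by~$2$,
which is bijective on every subgroup. With~\eqref{eq.criterion}, this
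gives $(1-s)\cK=\cK_s=\cN_s\cap\cK^\perp$. Since $1-s$ is self-adjoint,
$(1-s)x\in\cK^\perp$ if and only if $x\perp(1-s)\cK$. Therefore $1-s$
induces an isomorphism $\cD/\cK_s^\perp\cong\cN_s/\cK_s$.

\eqref{converse} The kernel $\cD^s$ of $1-s$ has order $|\cD|/|\cC|^2$, is
orthogonal to $\cC=(1-s)\cC$, and meets~$\cC$ trivially. Comparing the
orders, we get $\cC^\perp=\cD^s\oplus\cC$. Hence
$(1-s)\cK^\perp\subset(1-s)\cC^\perp=\cC\subset\cK$.
\end{proof}

\section{Proof of Theorem~\ref{th.list}}\label{S.proof}

By Proposition~\ref{lift}, it remains to compute~$G$. The word
\emph{class} refers to the items of Theorem~\ref{th.list}.

\subsection{The kernel as a code}\label{s.kernel}
For $p=3,5,7$, put $\cC_p=\{x\in\cK\mid px=0\}$ and call its elements
\emph{words}. Let $w_p(\bA_{pi-1})=i$, $w_3(\bE_6)=2$, and $w_p=0$
otherwise, so that $w_3=w$. A point~$P$ with $w_p(P)>0$ has at least
$pw_p(P)-1\ge(p-1)w_p(P)$ vertices. Hence $w_3(B)\le9$, $w_5(B)\le4$, and
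$w_7(B)\le3$.

A word has one coordinate $a_P\in\F_p=\{0,\dots,p-1\}$ for each point with
$w_p(P)>0$. For $\bA_{pi-1}$, the value $a\ne0$ stands for the class of
the $ai$-th vector of the dual basis, which has square $-ia(p-a)/p$.
For~$\bE_6$, both nonzero classes contain vectors of square~$-4/3$.
Flipping the diagram of~$P$ changes the sign of~$a_P$. Adding up these
representatives for a nonzero word, we get a vector of
$\tSigma\smallsetminus\Sigma$. Its square is even and is not~$-2$, by
Theorem~\ref{dictionary}\eqref{roots}. Thus
\begin{equation}\label{eq.norm}
\sum_Pw_p(P)\,a_P(p-a_P)\in\{4p,6p,8p,\dots\}.
\end{equation}

\begin{lemma}[cf.\ \cite{Oka}]\label{code}
The spaces $\cC_p$ have the following properties.
\begin{enumerate}
\item\label{c7} If $\cC_7\ne0$, then $B$ has three points~$\bA_6$ and, for
a suitable order and orientation of their diagrams, $(1,2,4)\in\cC_7$.
\item\label{c5} If $\cC_5\ne0$, then $\dim\cC_5=1$ and $w_5(B)=4$. The
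points where a generator has coordinate~$\pm1$ form $2\bA_4$ or~$\bA_9$,
and so do those where it has coordinate~$\pm2$.
\item\label{c3} If $0\ne\cC\subset\cC_3$ is a subspace with
$w(\supp\cC)\le8$, then the pair $(\dim\cC,w(\supp\cC))$ is $(1,6)$ or
$(2,8)$.
\item\label{c89} If $w(B)=8$, then $\dim\cC_3=2$. If $w(B)=9$, then $B$
has nine cusps~$\bA_2$ and, for each cusp~$P$, the space $\cC_3^P$ of
words vanishing at~$P$ has dimension~$2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\eqref{eq.norm}, regard the contribution of~$P$ as $w_p(P)$ equal
terms. For $p=7$, there are at most three nonzero terms, each $6$, $10$,
or~$12$; the only solution is $6+10+12$. For $p=5$, there are at most four,
each $4$ or~$6$; the only solution is $4+4+6+6$. In particular, a nonzero
word has no zero coordinates, so $\dim\cC_5=1$. This proves \eqref{c7}
and~\eqref{c5}.

In~\eqref{c3}, each nonzero word of~$\cC$ has support of weight~$6$,
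by~\eqref{eq.norm}. Let $k=\dim\cC$. Each point of $\supp\cC$ is in the
support of $2\cdot3^{k-1}$ words, so $6(3^k-1)=2\cdot3^{k-1}w(\supp\cC)$.
Thus $w(\supp\cC)=9-3^{2-k}$, which is an integer only if $k\le2$.

For~\eqref{c89}, let $k=\dim\cC_3$ and let $m$ be the number of points of
positive weight. The $3$-rank of~$\cD$ is~$m$, and both $\cK$ and its dual
$\cD/\cK^\perp$ have $3$-rank~$k$. Hence the $3$-rank of
$\discr T\cong(\cK^\perp/\cK)\oplus\Z_2$ is at least $m-2k$, and
\[
m-2k\le\rk T=21-\mu\le21-3w(B)+m.
\]
If $w(B)=8$, then $k\ge2$, and \eqref{c3} applies to~$\cC_3$. If $w(B)=9$,
then $k\ge3$. In this case, for each point~$P$ of positive weight,
$\cC_3^P$ has dimension at least~$2$ and support of weight at most
$9-w(P)$. By~\eqref{c3}, its dimension is~$2$ and $w(P)=1$.
\end{proof}

It follows that \emph{the eight classes are disjoint}. Indeed, in each
class other than \eqref{w9} and~\eqref{w8}, the definition or
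Lemma~\ref{code} prescribes components of~$\Gamma$ with at least $16$
vertices in total. At most three vertices remain, so $w(B)\le7$, and the
components with more than three vertices determine the class.

\subsection{The moved vertices}\label{s.moved}

\begin{lemma}\label{Lefschetz}
A nontrivial element $g\in G$ either has order~$2$ and moves exactly $16$
vertices of~$\Gamma$, or has order~$3$ and moves exactly~$18$. It does not
transpose two adjacent vertices.
\end{lemma}

\begin{proof}
The space $H^*(X;\Q)$ has a basis consisting of~$\Gamma$ and $24-\mu$
invariant vectors. If $g$ moves $m$ vertices, its trace on this space is
$24-m$. By the Lefschetz formula, $g$ has $24-m\ge5$ fixed points on~$X$.
By Theorem~\ref{K3}\eqref{fixed}, this number is $8$ for order~$2$, $6$
for order~$3$, and at most $24/(n+1)<5$ for order $n\ge4$.

For the last statement (cf.~\cite{D10}), the intersection point of two
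transposed curves would be an isolated fixed point of an involution. The
differential at such a point is~$-1$ and cannot exchange two tangent lines.
\end{proof}

Let $s\in\Sym\Gamma$ have order $n=2$ or~$3$ and transpose no adjacent
vertices. A \emph{block} of~$s$ is the orbit of a component of~$\Gamma$
not fixed pointwise. A block is either $n$ copies of a connected
diagram~$\Delta$, permuted cyclically, or a single component with a
symmetry of order~$n$. Its moved vertices span $n$ disjoint copies of the
diagram shown below:
\[
\begin{array}{l|cccc}
\text{block}&n\Delta&\bA_{2k+1}\ (n=2)&\bE_6\ (n=2)&
 \bD_k\ (n=2\text{ or }k=4)\\ \hline
\text{diagram}&\Delta&\bA_k&\bA_2&\bA_1
\end{array}
\]
Let $M_s$ be the union of the blocks and $R_s$ the sum of the
corresponding diagrams. Then $\cN_s$ is supported in~$M_s$, and
\begin{equation}\label{eq.N}
\cN_s\cong(\discr R_s)^{n-1}\quad\text{as groups}.
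\end{equation}
This is checked block by block. For $n\Delta$, the image of $1-s$ consists
of the $n$-tuples with zero sum. For $\bA_{2k+1}$, $\bE_6$, and $\bD_k$
with $k$ odd, $s$ acts by~$-1$ on $\Z_{2k+2}$, $\Z_3$, and~$\Z_4$,
respectively. For $\bD_k$ with $k$ even, $s$ acts by an $n$-cycle on the
three nonzero elements of $\Z_2\times\Z_2$, and the image of $1-s$ has
order $2^{n-1}$.

\begin{proposition}\label{list}
For each nontrivial element $g\in G$, its order~$n$, the diagrams $R_g$
and~$M_g$, and the class of~$B$ are as in one of the rows of
Table~\ref{tab}.
\end{proposition}

\begin{table}[ht]
\caption{Nontrivial stable symmetries}\label{tab}
\begin{tabular}{clcll}
$n$&$R_g$&$\det R_g$&$M_g$&Class\\ \hline
$2$&$\bE_8$&$1$&$2\bE_8$&\eqref{E8}\\
$2$&$\bE_6\oplus\bA_2$&$9$&
 $2\bE_6$ and one block $\bE_6$, $\bA_5$, or $2\bA_2$&
 \eqref{3E}, \eqref{E}\\
$2$&$\bA_8$&$9$&$\bA_{17}$ or $2\bA_8$&\eqref{A}\\
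$2$&$2\bA_4$&$25$&two blocks, each $\bA_9$ or $2\bA_4$&\eqref{10}\\
$2$&$4\bA_2$&$81$&four blocks, each $\bE_6$, $\bA_5$, or $2\bA_2$&
 \eqref{w9}, \eqref{w8}\\
$3$&$\bE_6$&$3$&$3\bE_6$&\eqref{3E}\\
$3$&$\bA_6$&$7$&$3\bA_6$&\eqref{14}\\
$3$&$3\bA_2$&$27$&$9\bA_2$&\eqref{w9}
\end{tabular}
\end{table}

\begin{proof}
By~\eqref{eq.N} and Lemma~\ref{count}\eqref{divides}, each prime factor of
$\det R_g$ divides~$|\cK|$ and is therefore odd. So the components
of~$R_g$ are among $\bA_2$, $\bA_4$, $\bA_6$, $\bA_8$, $\bE_6$,~$\bE_8$.

If $n=2$, then $R_g$ has rank~$8$, and $\det R_g=|\cK_g|^2$ by
Lemma~\ref{count}\eqref{square}. The only sums of rank~$8$ not in the table
are $\bA_6\oplus\bA_2$ and $\bA_4\oplus2\bA_2$, whose determinants $21$
and~$45$ are not squares. If $n=3$, then $R_g$ has rank~$6$, and the only
sum not in the table is $\bA_4\oplus\bA_2$. It would give $\cC_5\ne0$ and
$w_5(B)=3$, contrary to Lemma~\ref{code}\eqref{c5}. The column~$M_g$
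follows from the list of blocks.

It remains to identify the class. For $R_g=2\bA_4$ and~$\bA_6$, it is
given by Theorem~\ref{dictionary}\eqref{dihedral}. For $4\bA_2$
and~$3\bA_2$, one has $w(M_g)=8$ and~$9$, respectively. For~$\bE_8$, one
has $\Sigma_B=2\bE_8\oplus\Sigma'$ with $\rk\Sigma'\le3$. The genus formula
excludes $2\bE_8\oplus3\bA_1$, whose $\delta$-invariant is $4+4+3>10$, and
this leaves the six sets in~\eqref{E8}.

In the other three rows, $B$ is a $\DG6$-sextic, $w(M_g)=6$, and
$w(B)\le7$. By Lemma~\ref{code}\eqref{c3} and
Theorem~\ref{dictionary}\eqref{torus}, the space $\cC_3$ is a line whose
support has weight~$6$ and is the set of inner points. This support lies
in~$M_g$: for $n=2$ because $\cK_g$ has order~$3$ and so equals~$\cC_3$,
and for $n=3$ because at most one vertex lies outside~$M_g$. Hence
$\inner=M_g$.
\end{proof}

\subsection{Construction of the symmetries}\label{s.existence}

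\begin{proposition}\label{exist}
In class~\eqref{14}, the group $G$ contains an element of order~$3$. In
every other class, it contains an involution. Moreover, for each point~$P$
of type~$\bE_6$ in class~\eqref{3E}, or of type~$\bA_2$ in
class~\eqref{w9}, some involution in~$G$ preserves~$P$ and no other point
of that type.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{count}\eqref{converse}, computing $|\cN_s|$
by~\eqref{eq.N}. In class~\eqref{E8}, let $s$ transpose the two
components~$\bE_8$ and take $\cC=0$. In class~\eqref{14}, let $\cC$ be
spanned by $(1,2,4)\in\cC_7$. A cyclic shift~$s$ of the three
components~$\bA_6$ multiplies this word by~$2$, and $|\cN_s|=7^2$.

In the other classes, we choose a subspace $\cC\subset\cC_p$ and split
$\supp\cC$ into blocks. Each block will be a single component $\bA_{2k+1}$
or~$\bE_6$, or a pair of isomorphic components whose coordinates, as linear
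forms on~$\cC$, agree up to sign. Let $s$ flip the single components and
exchange the members of each pair. The two ways to exchange a pair act on
its coordinates by $(a,b)\mapsto\pm(b,a)$, so we can arrange that $s=-1$
on~$\cC$. Then $s\in G$ provided that $\det R_s=|\cC|^2$.

In classes \eqref{3E}, \eqref{E}, and~\eqref{A}, one has $w(B)\le7$, so
$\cC=\cC_3$ is a line supported on the inner points. Split them as in the
second or third row of Table~\ref{tab}; then $\det R_s=3^2$. In
class~\eqref{3E}, any of the three points can be the single block.

In class~\eqref{10}, take $\cC=\cC_5$ and the two blocks given by
Lemma~\ref{code}\eqref{c5}; then $\det R_s=5^2$.

In classes \eqref{w8} and~\eqref{w9}, take $\cC=\cC_3$ and $\cC=\cC_3^P$,
respectively. By Lemma~\ref{code}, this is a plane with support of
weight~$8$. Each point of the support defines a nonzero linear form
on~$\cC$. Group the points according to the kernel of this form, which is
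one of the four lines in~$\cC$. Each line has support of weight~$6$, so
each group has weight~$2$ and is $\bE_6$, $\bA_5$, or~$2\bA_2$. Linear
forms over~$\F_3$ with the same kernel agree up to sign. Thus the groups
can serve as blocks, $R_s=4\bA_2$, and $\det R_s=9^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.list}}\label{s.proof}
By Propositions~\ref{list} and~\ref{exist}, the group $G\cong\StSym B$ is
nontrivial exactly for the eight classes. Since the classes are disjoint,
every nontrivial element of~$G$ is described by a row of Table~\ref{tab}
that mentions the class of~$B$.

\emph{Classes \eqref{E}--\eqref{E8}.} Each nontrivial $g\in G$ is an
involution. In class~\eqref{E8}, it transposes the two components~$\bE_8$.
In classes \eqref{E}, \eqref{A}, \eqref{w8}, and~\eqref{10}, the group
$\cK_g$ is $\Z_3$, $\Z_3$, $\Z_3^2$, and~$\Z_5$, respectively, by
Lemma~\ref{count}\eqref{square} and~\eqref{eq.N}. By Lemma~\ref{code}, it
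is all of~$\cC_p$, so $g=-1$ on $\cC_p\ne0$. In each case $G$ embeds in a
group of order~$2$, and $G=\Z_2$.

\emph{Class \eqref{14}.} All nontrivial elements have order~$3$, and
$|\Sym\Gamma|=48$. Hence $G=\Z_3$.

\emph{Class \eqref{3E}.} Each nontrivial element permutes the three
components~$\bE_6$ nontrivially, and all transpositions occur by
Proposition~\ref{exist}. Hence $G=\mathbb S_3$.

\emph{Class \eqref{w9}.} An element of order~$3$ preserves no cusp. So a
nontrivial element~$g$ of the stabilizer~$G_P$ of a cusp~$P$ is an
involution, and $M_g$ consists of the other eight cusps. Then
$\cK_g\cong\Z_3^2$ equals~$\cC_3^P$, and $g=-1$ on this space. As above,
$|G_P|\le2$, with equality by Proposition~\ref{exist}. The nine
involutions obtained in this way are distinct, so each orbit of~$G$ on the
nine cusps has length $|G|/2\ge5$. Thus there is a single orbit and
$|G|=18$. The Sylow $3$-subgroup~$H$ has index~$2$ and no elements of
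order~$9$, so it is normal and $H=\Z_3\times\Z_3$. The nine involutions
fill the other coset~$gH$, and $(gx)^2=1$ gives $gxg^{-1}=x^{-1}$ for all
$x\in H$. \qed

\begin{example}\label{example}
We check that the set of singularities added to class~\eqref{E8} occurs.
Let $f(y)=y^3+9y^2+12y-8$ and consider the curve of degree six in the
$(x,z)$-plane given by
\[
x=f(y),\quad\text{where}\quad y=(z^2-x^2+64)/192.
\]
The map $(x,z)\mapsto(y,z)$ identifies its affine part with the curve
\[
z^2=f(y)^2+192y-64=y^3(y+5)^2(y+8),
\]
which is irreducible and has one cusp and one node. In homogeneous
coordinates $(x:z:t)$, with $q=(z^2-x^2+64t^2)/192$, the equation is
$q^3+9q^2t^2+12qt^4-8t^6=xt^5$. At the two points $(1:\pm1:0)$ at
infinity, $q$ and~$t$ are local coordinates and the principal part is
$q^3-t^5$. So the set of singularities is $2\bE_8\oplus\bA_2\oplus\bA_1$.
\end{example}

\end{document}
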